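\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title{Total and Partial Collapse of Trapped Attractive Fermi Schr\"odinger Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the ground states of trapped mass-critical Fermi Schr\"odinger systems in $\R^3$ as the attraction $a$ increases to the finite-rank Lieb--Thirring constant $a_N^*$. Guo, Li and Wu treated a ring-shaped trap, assuming that all optimizers of $a_N^*$ have full rank. We remove this assumption and allow any trap that is $C^2$ near its zeros. For every particle number $N$, exactly one of three things happens: all particles collapse, more than half of them collapse while the rest form a cloud in the trap, or the ground states converge to a minimizer at $a=a_N^*$. We compute the coefficient of $(a_N^*-a)^{1/2}$, $(a_N^*-a)^{1/3}$ and $a_N^*-a$, respectively, in the energy. The second one involves the scattering length of the collapsing core. For total collapse in the ring we also find the orientation of the cluster and the second-order position of its center. Finally, we prove that all three alternatives occur, in every such trap, when $N$ ranges over the real interval $(1,2)$.
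\end{abstract}

\section{Introduction}

Ultracold fermions can be held in traps of many shapes, and the strength of their attraction can be tuned (cf. \cite{GPS}). In the mass-critical mean-field model, the gas becomes unstable at a finite strength. This paper concerns the way in which its ground states approach that threshold.

Throughout, the trap satisfies
\begin{equation}\label{V}
0\le V\in C(\R^3),\quad \lim_{|x|\to\infty}V(x)=\infty,\quad Z:=V^{-1}(0)\neq\emptyset,\quad V\text{ is }C^2\text{ near }Z.
\end{equation}
The main example is the ring-shaped potential
\begin{equation}\label{ring}
V(x)=\omega_1(|p|-A)^2+\omega_2x_3^2,\qquad x=(p,x_3)\in\R^2\times\R,\quad \omega_1,\omega_2,A>0.
\end{equation}
Let $\cH$ be the form domain of $-\Delta+V$. It embeds compactly in $L^q(\R^3)$ for $2\le q<6$. For a nonnegative trace-class operator $\g$ on $L^2(\R^3)$ with density $\rho_\g$, put
\[
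T(\g)=\Tr(-\Delta\g),\qquad D(\g)=\int\rho_\g^{5/3},\qquad E_a(\g)=T(\g)+\int V\rho_\g-aD(\g).
\]
For real $N>0$, let $\cK_N=\{\g:0\le\g\le1,\ \Tr\g\le N,\ T(\g)<\infty\}$ and
\begin{equation}\label{I}
I_a(N)=\inf\{E_a(\g):\g\in\cK_N,\ \Tr\g=N\},\qquad a_N^*=\inf_{0\ne\g\in\cK_N}\frac{T(\g)}{D(\g)} .
\end{equation}
We set $I_a(0)=0$. For integer $N$, these are the energy of $N$ orthonormal functions studied in \cite{GLW} and the finite-rank Lieb--Thirring constant of \cite{FGL21}; see Section \ref{S2}. Real values of $N$ are admitted as in \cite{GLN}, and they include fermions with spin (Remark \ref{spin}).

We write $\cO_N\subset\cK_N$ for the set of optimizers of $a_N^*$, and call $\g\in\cO_N$ \emph{full} if $\Tr\g=N$. For integer $N$ this means that $\g$ has rank $N$. Frank, Gontier and Lewin proved that
\begin{equation}\label{double}
a_{2m}^*<a_m^*\qquad\text{for all integers }m\ge1;
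\end{equation}
see \cite[Theorem 4]{FGL25} and the duality lemma of \cite{FGL21}. They left open whether $a_N^*<a_{N-1}^*$ for every integer $N\geq2$. This inequality holds exactly when all optimizers of $a_N^*$ are full.

The limit $a\nearrow a_N^*$ was first studied for bosons, by Guo and Seiringer \cite{GS} and, in ring-shaped traps, by Guo, Zeng and Zhou \cite{GZZ}. Guo and Li \cite{GL} treated two fermions. The work closest to ours is that of Guo, Li and Wu \cite[Theorem 1.2]{GLW}. For the trap \eqref{ring}, and for integers $N$ such that \emph{every} optimizer is full, they proved that ground states concentrate along subsequences at a point of the ring, on the scale $(a_N^*-a)^{1/4}$. Their limit of the energy is expressed through an unspecified optimizer and two unspecified constants. Their hypothesis holds for infinitely many $N$, but to our knowledge $N=1,2$ are the only specific values for which it has been verified.

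Optimizers that are not full have been considered in two related models. For Coulomb potentials and $N=3$, Chen, Guo and Zhang \cite{CGZ} classified the possible limits of the rescaled orbitals. For a Hartree interaction, Li, Wu and Zeng \cite{LWZ} obtained precise asymptotics in several traps, including a variance formula for a spherical well. They minimize over at most $N$ particles, so that particles outside the collapsing cluster can be discarded.

\emph{Our purpose is to analyze $I_a(N)$ as $a\nearrow a_N^*$ for every $N$, with no assumption on the optimizers.} We abbreviate $a_*=a_N^*$, $\delta=a_*-a$ and $k=\lceil N\rceil$.

\begin{Definition}
A ground state of mass $N$ is an operator
\begin{equation}\label{form}
\g=\sum_{i=1}^k\kappa_i\pr{u_i},\qquad \kappa_1=\dots=\kappa_{k-1}=1,\quad\kappa_k=N-k+1,
\end{equation}
where $u_1,\dots,u_k$ are real orthonormal eigenfunctions of $-\Delta+V-\frac53a\rho_\g^{2/3}$ for its $k$ lowest eigenvalues $\mu_1\le\dots\le\mu_k$.
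\end{Definition}

We begin with existence. Part (1) is known for integer $N$, and so are parts (2) and (3) if in addition a full optimizer exists \cite[Theorem 1.1]{GLW}.

\begin{Theorem}\label{T1}
Assume \eqref{V} and let $N>0$.
\begin{enumerate}
\item[(1)] For $0<a<a_*$, $I_a(N)$ is attained, and all its minimizers are ground states.
\item[(2)] For $a>a_*$, $I_a(N)=-\infty$.
\item[(3)] We have $0\le\lim_{a\nearrow a_*}I_a(N)=I_{a_*}(N)\le I_{a_*}(N-\Tr\g)$ for all $\g\in\cO_N$. If a full optimizer exists, then $I_{a_*}(N)=0$, and this infimum is not attained.
\end{enumerate}
\end{Theorem}

Consequently, exactly one of the following cases holds:
\begin{enumerate}
\item[(A)] some optimizer of $a_N^*$ is full;
\item[(B)] no optimizer is full, and $I_{a_*}(N)$ is not attained;
\item[(C)] $I_{a_*}(N)$ is attained.
\end{enumerate}
We now define the constants that govern the first two. For $\g\in\cO_N$ with center of mass $\bar x_\g$, and $x_0\in Z$, let
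\[
\Sigma_\g=\int(x-\bar x_\g)\otimes(x-\bar x_\g)\,\rho_\g\,dx,\qquad M(\g,x_0)=\tfrac12\operatorname{tr}\big(\nabla^2V(x_0)\Sigma_\g\big).
\]
In case (A), set
\begin{equation}\label{Lambda}
\Lambda_N=\inf\big\{2\sqrt{D(\g)M(\g,x_0)}:\ \g\in\cO_N\text{ full},\ x_0\in Z\big\}.
\end{equation}
Next, write $W_\g=\frac53a_*\rho_\g^{2/3}$ and $H_\g=-\Delta-W_\g$. If $\g$ is not full, we prove in Section \ref{S3} that $H_\g f=0$ has a unique bounded solution $f_\g$ tending to $1$ at infinity. The \emph{scattering length} of $\g$ is
\[
s(\g)=-\frac1{4\pi}\int W_\g f_\g .
\]
In case (B), let $\cT_N$ consist of the triples $(\g,\sigma,x_0)$ such that $\g\in\cO_N$, $I_{a_*}(N-\Tr\g)=I_{a_*}(N)$, $\sigma$ minimizes $I_{a_*}(N-\Tr\g)$, and $x_0\in Z$. We shall see that $\cT_N\ne\emptyset$ and that $s(\g)\ge0$ on $\cT_N$. Set
\begin{equation}\label{Theta}
\Theta_N=\inf\big\{3D(\g)^{1/3}\big(2\pi s(\g)\rho_\sigma(x_0)\big)^{2/3}:\ (\g,\sigma,x_0)\in\cT_N\big\}.
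\end{equation}
The following is our main result.

\begin{Theorem}\label{T2}
Assume \eqref{V} and let $N>0$. Let $\g_n=\sum_{i=1}^k\kappa_i\pr{u_i^n}$ be minimizers of $I_{a_n}(N)$, written as ground states, where $\delta_n=a_*-a_n\searrow0$. The energy expansions below hold as $a\nearrow a_*$, and the assertions on $\g_n$ hold along a subsequence.
\begin{enumerate}
\item[(1)] (Total collapse.) In case (A),
\[
I_a(N)=(\Lambda_N+o(1))\,\delta^{1/2}.
\]
Suppose that the matrix $\nabla^2V$ is nonzero at each point of $Z$. Then $\Lambda_N>0$, the center of mass $x_n$ of $\g_n$ satisfies $x_n\to x_0\in Z$ and $V(x_n)=o(\delta_n^{1/2})$, and
\[
\delta_n^{3/8}u_i^n(\delta_n^{1/4}x+x_n)\to Q_i(x)\quad\text{in }H^1\cap L^\infty(\R^3),\qquad 1\le i\le k.
\]
Here $\g=\sum_i\kappa_i\pr{Q_i}$ is a full optimizer, the pair $(\g,x_0)$ attains \eqref{Lambda}, and $D(\g)=M(\g,x_0)=\Lambda_N/2$.

\item[(2)] (Partial collapse.) In case (B), $I_{a_*}(N)>0$ and
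\[
I_a(N)=I_{a_*}(N)+(\Theta_N+o(1))\,\delta^{1/3}.
\]
There are an integer $m\in(N/2,N)$, scales $\eps_n\to0$ and points $x_n\to x_0$ such that
\begin{align*}
\eps_n^{3/2}u_i^n(\eps_nx+x_n)&\to Q_i(x)\quad\text{in }H^1\cap L^\infty(\R^3),&&1\le i\le m,\\
u_j^n&\to u_j\quad\text{in }\cH,&&m<j\le k.
\end{align*}
With $\g=\sum_{i\le m}\pr{Q_i}$ and $\sigma=\sum_{j>m}\kappa_j\pr{u_j}$, the triple $(\g,\sigma,x_0)$ lies in $\cT_N$ and attains \eqref{Theta}. If $\Theta_N>0$, one can take $\eps_n=\delta_n^{1/3}$, and then $D(\g)=2\pi s(\g)\rho_\sigma(x_0)=\Theta_N/3$.

\item[(3)] (No collapse.) In case (C), let $D_N$ be the infimum of $D$ over the minimizers of $I_{a_*}(N)$. Then
\[
I_a(N)=I_{a_*}(N)+(D_N+o(1))\,\delta .
\]
Moreover, $u_i^n\to u_i$ in $\cH$ for all $i$, where $\g=\sum_i\kappa_i\pr{u_i}$ minimizes $I_{a_*}(N)$ and $D(\g)=D_N$.
\end{enumerate}
\end{Theorem}

In case (B), when $\Theta_N>0$, the core therefore settles at a zero of $V$ where the cloud is thinnest. For the ring, part (1) can be made more precise.

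\begin{Theorem}\label{T3}
Let $V$ be given by \eqref{ring}, and assume that some optimizer of $a_N^*$ is full. Let $\omega_+=\max\{\omega_1,\omega_2\}$ and $\omega_-=\min\{\omega_1,\omega_2\}$, and let $\lambda_1(\g)\le\lambda_2(\g)\le\lambda_3(\g)$ be the eigenvalues of $\Sigma_\g$. Then
\[
\lim_{a\nearrow a_*}\frac{I_a(N)}{(a_*-a)^{1/2}}=2\min_{\g\in\cO_N\ \mathrm{full}}\sqrt{D(\g)\big(\omega_+\lambda_1(\g)+\omega_-\lambda_2(\g)\big)}.
\]
In Theorem \ref{T2} (1), the tangent to the ring at $x_0$ is an eigenvector of $\Sigma_\g$ for $\lambda_3(\g)$. If $\omega_1\neq\omega_2$, the direction of strongest confinement is an eigenvector for $\lambda_1(\g)$. The center of mass $x_n=(p_n,z_n)$ satisfies
\[
z_n=0,\qquad |p_n|=A-\frac{\lambda_3(\g)+o(1)}{2AN}\,(a_*-a_n)^{1/2}.
\]
\end{Theorem}

\begin{Remark}
Theorem \ref{T3} sharpens \cite[Theorem 1.2]{GLW} even under the hypothesis of that theorem. The profile there is centered at a maximum point of the density, whose position is found to order $(a_*-a_n)^{1/4}$ in terms of two constants $C_0,C_1$. Theorem \ref{T3} shows that $-C_0$ and $-C_1$ are the radial and vertical components of the center of mass of that profile.
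\end{Remark}

Our last theorem shows that none of the three cases can be omitted from Theorem \ref{T2}.

\begin{Theorem}\label{T4}
There is $N_c\in(1,2)$ such that $a_N^*=a_1^*$ for $1\le N\le N_c$, and $a_N^*<a_1^*$ for $N>N_c$. For every $V$ satisfying \eqref{V} there is $\theta>0$ with the following properties.
\begin{enumerate}
\item[(1)] For $N=N_c$, case (A) holds, although not every optimizer is full.
\item[(2)] For $1<N<1+\theta$, case (B) holds and $\Theta_N>0$.
\item[(3)] For $N_c-\theta<N<N_c$, case (C) holds.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{spin}
Consider $P$ orthonormal functions in $L^2(\R^3,\mathbb C^q)$ which interact through their total density. Their spin-summed density matrix is $q\g$, where $0\le\g\le1$ and $\Tr\g=P/q$, and their energy is $qE_{q^{2/3}a}(\g)$. Every ground state of mass $P/q$ arises in this way. Thus Theorem \ref{T4} (2) applies to $q+1$ fermions with $q$ spin states when $q$ is large: exactly $q$ of them collapse.
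\end{Remark}

\begin{Remark}
We do not decide whether case (B) or (C) occurs for some integer $N$; Theorem \ref{T2} does not depend on the answer. We also do not determine $\eps_n$ in the borderline case $\Theta_N=0$, in which the limiting core has zero scattering length.
\end{Remark}

The proof of Theorem \ref{T2} has three steps. First, we deduce from \eqref{double} that every optimizer carries more than half of the mass. Hence only one core can form, and the remaining cloud is subcritical.

Second, we prove that $H_\g$ has no zero-energy resonance if $\g$ is not full. Otherwise one could put the spare mass in a truncated resonance and, by strict convexity, violate the sharp inequality. This gives a coercivity estimate which prevents the cloud from concentrating on an intermediate scale.

Third, we compute the interaction between a core of size $\eps$ and the cloud. It equals $4\pi s(\g)\rho_\sigma(x_0)\eps+o(\eps)$, while the potential energy of the core is only $O(\eps^2)$. Such a term is familiar from the linear theory of shrinking potentials \cite{AGHH}. We obtain the nonlinear lower bound by a harmonic replacement, and we need neither uniqueness nor nondegeneracy of the optimizers.

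Section \ref{S2} treats optimizers and the existence of minimizers. Section \ref{S3} contains the energy estimates and completes the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Existence of Minimizers and Optimizers}\label{S2}

In this section we prove Theorem \ref{T1} (1) and a compactness property of $a_N^*$. Let $S=3(\pi/2)^{4/3}>5$ be the Sobolev constant. The Sobolev and H\"older inequalities give
\begin{equation}\label{Sob}
S\|\rho_\g\|_3\le T(\g),\qquad S\,D(\g)\le(\Tr\g)^{2/3}T(\g).
\end{equation}
In particular $a_N^*>0$. We put $F=T-a_*D$, so that $F\ge0$ on $\cK_N$. The set $\cO_N$ is invariant under translations, rotations and unitary dilations. We pass to subsequences without relabeling.

We recall the concavity argument of \cite{GLN}. Any $\g\in\cK_N$ of finite energy can be approximated in energy by truncating its spectral decomposition. The trace is preserved if the discarded mass is added to an occupation number smaller than $1$. For finitely many fixed orbitals, $E_a$ and $T-aD$ are concave in the occupation numbers, so they are minimal at a vertex of the admissible polytope. Hence $a_N^*$ can be computed with operators of rank at most $k$, and $I_a(N)$ with operators having the occupation numbers \eqref{form}. For integer $N$, this identifies \eqref{I} with the problems of \cite{GLW}.

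The next lemma adapts arguments of \cite{GLN,FGL21}; see also \cite{BLLS}.

\begin{Lemma}\label{struct}
\begin{enumerate}
\item[(1)] For $a>0$, every minimizer $\g$ of $I_a(N)$ is a ground state, with $u_i\in C^1(\R^3)$ and $\rho_\g>0$.
\item[(2)] Every $\g\in\cO_N$ is a finite sum $\sum_i\kappa_i\pr{Q_i}$, where the $Q_i$ are real orthonormal eigenfunctions for the lowest eigenvalues $\nu_i$ of $H_\g$, and all $\nu_i<0$. The functions $Q_i$ and $\nabla Q_i$ are bounded and decay exponentially, and $\rho_\g>0$. If $\g$ is full, the $\kappa_i$ are as in \eqref{form}.
\item[(3)] If $\g\in\cO_N$ is not full, then $\g=\mathbf 1_{(-\infty,0)}(H_\g)$ and $\ker H_\g=\{0\}$. Moreover, $\Tr\g$ is an integer larger than $N/2$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.}
Let $B(x,y)=y^{5/3}-x^{5/3}-\frac53x^{2/3}(y-x)$, which is positive for $x\ne y$. With $H=-\Delta+V-\frac53a\rho_\g^{2/3}$, we have
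\begin{equation}\label{lin}
E_a(\g')-E_a(\g)=\Tr H(\g'-\g)-a\int B(\rho_\g,\rho_{\g'}).
\end{equation}
The same identity holds for $F$, with $H=H_\g$ and $a=a_*$. In either situation, $\g$ minimizes the linear functional $\Tr H\g'$ over the admissible set, and \emph{all minimizers of this linear problem have the same density}.

In (1), $H$ has compact resolvent. In (2), its essential spectrum is $[0,\infty)$, since $W_\g\in L^{3/2}\cap L^{9/2}$. Suppose first that we are in (1), or that $H_\g$ has at least $k$ negative eigenvalues. Let $\mu$ be the $k$-th eigenvalue and $\Pi$ its eigenprojection. The linear minimizers are the operators $\mathbf 1_{(-\infty,\mu)}(H)+\omega$ of trace $N$ with $0\le\omega\le\Pi$.

We claim that $\omega=\Pi$ or $\Pi$ has rank one. Otherwise $t\Pi$ is an admissible choice of $\omega$ for some $t\in(0,1)$, and so is every small traceless perturbation of it in the range of $\Pi$. As the density cannot change, two real orthonormal functions $\phi_1,\phi_2$ in that range satisfy $\phi_1^2=\phi_2^2$ and $\phi_1\phi_2=0$, which is absurd. Thus $\g$ has the form \eqref{form}.

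Suppose next that $H_\g$ has exactly $m\le k-1$ negative eigenvalues. Then $m<N$, and the linear minimizers are the elements $\mathbf 1_{(-\infty,0)}(H_\g)+\omega$ of $\cK_N$ with $\omega\geq0$ supported on $\ker H_\g$. They all have the same density, so $\ker H_\g=\{0\}$ and $\Tr\g=m$. Hence $a_m^*=a_N^*$. If $2m\le N$, then $a_N^*\le a_{2m}^*<a_m^*$ by \eqref{double}, a contradiction.

Regularity, exponential decay and the positivity of the first eigenfunction are standard. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T1} (1).}
For $a<a_*$ we have $E_a(\g)\ge(1-a/a_*)T(\g)+\int V\rho_\g$. The orbitals of a minimizing sequence with occupation numbers \eqref{form} are therefore bounded in $\cH$. By the compact embedding and lower semicontinuity, their weak limits give a minimizer. Now apply Lemma \ref{struct} (1). \qed

\begin{Lemma}\label{comp}
For every $N>0$, we have $\cO_N\ne\emptyset$ and $a_{N/2}^*>a_N^*$. Moreover, let $l$ be fixed and let $\g_n=\sum_{i=1}^l\pr{v_i^n}\le1$ satisfy
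\[
\limsup_{n\to\infty}\Tr\g_n\le N,\qquad D(\g_n)=1,\qquad T(\g_n)\to a_N^*.
\]
Then, after translations and along a subsequence, $v_i^n\rightharpoonup v_i$ in $H^1$ and $\nabla v_i^n\to\nabla v_i$ in $L^2$. The operator $\g=\sum_i\pr{v_i}$ lies in $\cO_N$, and $D(\g)=1$.
\end{Lemma}

\noindent{\bf Proof.}
By Lions' lemma \cite[Lemma 1.21]{W}, we can translate so that the weak limits give $\g\ne0$. Put $\g_n'=\sum_i\pr{v_i^n-v_i}$. Up to $o(1)$, the Gram matrix of $(v_i^n)$ is the sum of those of $(v_i)$ and $(v_i^n-v_i)$. Hence
\[
\g\in\cK_N,\qquad\g_n'\le1+o(1),\qquad\Tr\g_n'\le N-\Tr\g+o(1).
\]
Thus $t_n\g_n'\in\cK_N$ for suitable $t_n\to1$, and so $F(\g_n')\ge o(1)$. The Br\'ezis--Lieb lemma for vector-valued functions gives $F(\g)+F(\g_n')=F(\g_n)+o(1)\to0$. It follows that $\g\in\cO_N$ and $F(\g_n')\to0$. Applied to a suitably dilated minimizing sequence, this shows that $\cO_N\ne\emptyset$ for all $N$.

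If $a_{N/2}^*=a_N^*$, then $\emptyset\ne\cO_{N/2}\subset\cO_N$, contrary to Lemma \ref{struct} (3). Finally, $\Tr\g>N/2$, so $t_n\g_n'\in\cK_{N/2}$ for large $n$. Therefore $F(\g_n')\ge(1-a_N^*/a_{N/2}^*)T(\g_n')+o(1)$, and $T(\g_n')\to0$. \qed

\medskip
Let $0<e_1<e_2\le\cdots$ be the eigenvalues of $-\Delta+V$. Lemma \ref{comp} and Theorem \ref{T1} (1) show that, for $0<\theta\le N/2$,
\begin{equation}\label{cloud}
I_{a_*}(\theta)\text{ is attained},\qquad I_{a_*}(\theta)\ge(1-a_*/a_{N/2}^*)\,e_1\theta>0 .
\end{equation}

\begin{Lemma}\label{decay}
In Lemma \ref{comp}, suppose that the translated functions $v_i^n$ are real and solve
\[
\big(-\Delta+V_n-\tfrac53a_n\rho_{\g_n}^{2/3}\big)v_i^n=\nu_i^nv_i^n ,
\]
where $a_n\to a_*$, $\nu_i^n\to\nu_i\in\R$, and the continuous functions $V_n\ge0$ tend to $0$ locally uniformly. If $\nu_i\ge0$, then $v_i=0$. If $\nu_i<0$, then $v_i^n\to v_i$ in $H^1\cap L^\infty$, and $|v_i^n(x)|\le Ce^{-c|x|}$ for large $n$, with $C,c>0$ independent of $n$.
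\end{Lemma}

\noindent{\bf Proof.}
In the limit, $H_\g v_i=\nu_iv_i$. The function $v_i$ lies in the range of $\g$, hence in the negative spectral subspace of $H_\g$. So $v_i=0$ if $\nu_i\ge0$.

The functions $\rho_{\g_n}^{2/3}$ are bounded in $L^{9/2}$. Kato's inequality and the local estimate for subsolutions \cite[Theorem 4.1]{HL} give $\sup_{B_1(y)}|v_j^n|\le C\|v_j^n\|_{L^6(B_2(y))}$ for all $j,n,y$. Since $v_j^n$ converges in $L^6$, these functions are bounded and tend to zero at infinity, uniformly in $n$. Together with interior elliptic estimates, this gives uniform convergence on $\R^3$.

If $\nu_i<0$, then for large $n$ we have $-\Delta|v_i^n|\le\frac12\nu_i|v_i^n|$ outside a fixed ball. The comparison principle gives the exponential bound, and convergence in $L^2$ follows. \qed

\section{Energy Estimates near the Critical Strength}\label{S3}

This section analyzes $H_\g$ at zero energy and derives upper bounds for $I_a(N)$. Let $\dot H^1=\{g\in L^6:\nabla g\in L^2\}$ and $G(x)=(4\pi|x|)^{-1}$. For $\g\in\cO_N$, put
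\[
q_\g(g)=\int\big(|\nabla g|^2-W_\g|g|^2\big).
\]
Fix $\chi\in C_c^\infty(B_2,[0,1])$ with $\chi=1$ on $B_1$. We call $\g\in\cO_N$ \emph{saturated} if $\g=\mathbf 1_{(-\infty,0)}(H_\g)$ and $H_\g\phi=0$ has no nonzero solution in $\dot H^1$.

\begin{Lemma}\label{nores}
Every optimizer that is not full is saturated.
\end{Lemma}

\noindent{\bf Proof.}
Write $\g=\sum_{i\le m}\pr{Q_i}$ with $m<N$. Suppose that $0\ne\phi\in\dot H^1$ is real and $H_\g\phi=0$. Then $\phi=G*(W_\g\phi)$. Since $W_\g$ decays exponentially, $\phi$ is bounded and $\phi=\alpha|x|^{-1}+O(|x|^{-2})$ at infinity. By Lemma \ref{struct} (3), $\phi\notin L^2$, so $\alpha\ne0$. Testing the equation with $Q_i$ gives $\int Q_i\phi=0$.

Let $\chi_L=\chi(\cdot/L)$ and $g_L=(1-\g)(\chi_L\phi)$. The overlaps $\int Q_i\chi_L\phi$ are exponentially small in $L$, and $q_\g(\chi_L\phi)=\int|\nabla\chi_L|^2\phi^2$. Therefore, as $L\to\infty$,
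\[
q_\g(g_L)\le C/L,\qquad\|g_L\|_2^2\le CL,\qquad g_L\to\phi\ \text{ pointwise}.
\]
Take $t=c/L$, with $c>0$ so small that $t\|g_L\|_2^2\le\min\{1,N-m\}$. Then $\g+t\pr{g_L}\in\cK_N$. Since $F\ge0=F(\g)$ on this set, \eqref{lin} gives
\[
a_*\int B(\rho_\g,\rho_\g+tg_L^2)\le t\,q_\g(g_L)\le C't^2 .
\]
Divide by $t^2$ and use Fatou's lemma. We obtain $\int\rho_\g^{-1/3}\phi^4<\infty$. This is impossible, because $\alpha\ne0$ and $\rho_\g$ decays exponentially. \qed

\begin{Lemma}\label{scat}
Let $\g=\sum_{i\le m}\pr{Q_i}$ be saturated.
\begin{enumerate}
\item[(1)] There are $c,C>0$ such that $q_\g(g)\ge c\|\nabla g\|_2^2-C\sum_i|\int Q_ig|^2$ on $\dot H^1$.
\item[(2)] Let $Kg=G*(W_\g g)$. Then $1-K$ is invertible on $L^\infty(\R^3)$, and $f=f_\g=(1-K)^{-1}1$ is the unique bounded solution of $H_\g f=0$ tending to $1$ at infinity. It satisfies
\begin{equation}\label{f}
|f-1|\le\frac C{1+|x|},\quad|\nabla f|\le\frac C{(1+|x|)^2},\quad\int Q_if=0,\quad q_\g(f)=4\pi s(\g).
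\end{equation}
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.}
(1). Put $\tilde q(g)=q_\g(g)+2\sum_i|\nu_i||\int Q_ig|^2$. By the spectral theorem, $\tilde q(g)\ge\sum_i|\nu_i||\int Q_ig|^2$ on $H^1$, and hence on $\dot H^1$ by density. If $\tilde q(g)=0$, then all $\int Q_ig$ vanish and $g$ lies in the kernel of $\tilde q$. Thus $H_\g g=0$, and $g=0$. On $\dot H^1$, the form $\tilde q$ is a compact perturbation of $\|\nabla g\|_2^2$, so it is coercive.

(2). The operator $K$ is compact on $L^\infty$, by the Arzel\`a--Ascoli theorem and the decay of $W_\g$. For bounded $g$, we have $|Kg|\le C(1+|x|)^{-1}$ and $|\nabla Kg|\le C(1+|x|)^{-2}$. A solution of $g=Kg$ thus lies in $\dot H^1$ and solves $H_\g g=0$, so it vanishes. The Fredholm alternative gives invertibility, and Liouville's theorem gives uniqueness. Testing $H_\g f=0$ with $Q_i$ and with $f-1$ gives the last two identities in \eqref{f}. \qed

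\medskip
The next estimate controls a cloud that is orthogonal to the core and has much less kinetic energy.

\begin{Lemma}\label{coer}
Let $\g=\sum_{i\le m}\pr{Q_i}\in\cO_N$ be saturated. Suppose that $w_i^n\to Q_i$ in $L^{6/5}\cap L^2$, with $w_i^n$ real, and that $\widehat W_n\to W_\g$ in $L^{3/2}$. Let $\sigma_n\in\cK_{N/2}$ satisfy $\sigma_nw_i^n=0$ for $i\le m$, and $T(\sigma_n)\to0$. Then there is $c>0$ such that, for large $n$,
\[
T(\sigma_n)-\int\widehat W_n\rho_{\sigma_n}-a_*D(\sigma_n)\ge c\,T(\sigma_n).
\]
\end{Lemma}

\noindent{\bf Proof.}
Let $\tau_n=T(\sigma_n)$, and choose $L_n\to\infty$ with $L_n^4\tau_n\to0$. Take Lipschitz functions $\xi_n,\eta_n\geq0$ with $\xi_n^2+\eta_n^2=1$, such that $\xi_n=1$ on $B_{L_n}$, $\xi_n=0$ outside $B_{L_n^2}$, and
\[
|\nabla\xi_n|^2+|\nabla\eta_n|^2\le C(\log L_n)^{-2}|x|^{-2}.
\]
Put $\sigma_n'=\xi_n\sigma_n\xi_n$ and $\sigma_n''=\eta_n\sigma_n\eta_n$. The IMS formula and Hardy's inequality give $T(\sigma_n')+T(\sigma_n'')=(1+o(1))\tau_n$. By \eqref{Sob} and H\"older's inequality,
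\[
\int\widehat W_n\rho_{\sigma_n}=\int W_\g\rho_{\sigma_n'}+o(\tau_n),\qquad
\int_{B_{L_n^2}}\rho_{\sigma_n}^{5/3}\le C(L_n^4\tau_n)^{2/3}\tau_n=o(\tau_n).
\]
The second estimate yields $D(\sigma_n)\le D(\sigma_n'')+o(\tau_n)$.

For $u$ in the range of $\sigma_n$, we have $|\int Q_i\xi_nu|=|\int(\xi_nQ_i-w_i^n)u|\le o(1)\|\nabla u\|_2$. We may therefore apply Lemma \ref{scat} (1) to the functions $\xi_nu$ and sum over the orbitals of $\sigma_n$. Since $\sigma_n''\in\cK_{N/2}$, the left side of the claimed inequality is at least
\[
c\,T(\sigma_n')+(1-a_*/a_{N/2}^*)\,T(\sigma_n'')-o(\tau_n).
\]
Both coefficients are positive, which proves the lemma. \qed

\begin{Lemma}\label{upper}
Let $\g\in\cO_N$ and $x_0\in Z$. The following bounds hold as $\eps\to0$, uniformly for $0<a\le2a_*$.
\begin{enumerate}
\item[(1)] If $\g$ is full, then $I_a(N)\le\delta\eps^{-2}D(\g)+\eps^2M(\g,x_0)+o(\eps^2)$.
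\item[(2)] If $m=\Tr\g<N$ and $\sigma$ minimizes $I_{a_*}(N-m)$, then
\[
I_a(N)\le I_{a_*}(N-m)+\delta\eps^{-2}D(\g)+4\pi s(\g)\rho_\sigma(x_0)\,\eps+O(\eps^{3/2}+|\delta|).
\]
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.}
We may assume that $x_0=\bar x_\g=0$. Put $\ell=\eps^{1/2}$, and orthonormalize the functions $\chi(2x/\ell)\eps^{-3/2}Q_i(x/\eps)$. The resulting functions $Q_i^\eps$ are supported in $B_\ell$. In $H^1\cap L^1\cap L^\infty$, they differ from $\eps^{-3/2}Q_i(\cdot/\eps)$ by less than any power of $\eps$. For $\g^\eps=\sum_i\kappa_i\pr{Q_i^\eps}$, Taylor's formula gives
\begin{equation}\label{coreup}
E_a(\g^\eps)=\delta\eps^{-2}D(\g)+\eps^2M(\g,0)+o(\eps^2).
\end{equation}
This proves (1).

For (2), write $\sigma=\sum_j\kappa_j\pr{u_j}$ with $u_j\in C^1$, and define
\[
\zeta(x)=\chi(x/\ell)\big(f(x/\eps)-1\big),\qquad g_j=u_j+u_j(0)\zeta,\qquad f=f_\g .
\]
By \eqref{f}, $\zeta$ is uniformly bounded, $\|\nabla\zeta\|_1=O(\eps^{3/2})$, and $\|\nabla\zeta\|_2^2=\eps\|\nabla f\|_2^2+O(\eps^{3/2})$. On $B_\ell$ we have $g_j=u_j(0)f(x/\eps)+O(|x|)$. It follows from \eqref{f} that
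\begin{equation}\label{gj}
\int\Big(|\nabla g_j|^2-\tfrac53a_*\rho_{\g^\eps}^{2/3}g_j^2\Big)=\int|\nabla u_j|^2+4\pi s(\g)u_j(0)^2\eps+O(\eps^{3/2}),
\end{equation}
and that
\[
\langle Q_i^\eps,g_j\rangle=O(\eps^{5/2}),\qquad\langle g_i,g_j\rangle=\delta_{ij}+O(\eps^{3/2}).
\]
Apply the Gram--Schmidt process to the $Q_i^\eps$ followed by the $g_j$. Since $\|Q_i^\eps\|_{\cH}=O(\eps^{-1})$, it produces functions $\tilde g_j$ with $\|\tilde g_j-g_j\|_{\cH}=O(\eps^{3/2})$. If $\sigma^\eps=\sum_j\kappa_j\pr{\tilde g_j}$, then $\g^\eps+\sigma^\eps$ is admissible for $I_a(N)$. Using $(x+y)^{5/3}\ge x^{5/3}+\frac53x^{2/3}y$ on $B_\ell$, we get
\[
I_a(N)\le E_a(\g^\eps)+\sum_j\kappa_j\int\Big(|\nabla\tilde g_j|^2+V\tilde g_j^2-\tfrac53a\rho_{\g^\eps}^{2/3}\tilde g_j^2\Big)-a\int_{\R^3\setminus B_\ell}\rho_{\sigma^\eps}^{5/3}.
\]
As $\rho_{\g^\eps}^{2/3}$ is bounded in $L^{3/2}$, replacing $\tilde g_j$ by $g_j$ and $a$ by $a_*$ in the last two terms costs $O(\eps^{3/2}+|\delta|)$. The integrals involving $V$ and the power $5/3$ then differ from those in $E_{a_*}(\sigma)$ by $O(\ell^3)=O(\eps^{3/2})$. Now (2) follows from \eqref{coreup} and \eqref{gj}. \qed

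\medskip
\noindent{\bf Proof of Theorem \ref{T1} (2) and (3).}
The minimizer $\sigma$ needed in Lemma \ref{upper} (2) exists by \eqref{cloud}. Letting $\eps\to0$ with $\delta<0$, and using monotonicity in $a$, gives (2). With $\delta=0$ we get $I_{a_*}(N)\le I_{a_*}(N-\Tr\g)$. The function $a\mapsto I_a(N)$ is nonincreasing and upper semicontinuous, hence continuous from the left. Finally, $E_{a_*}(\g)\ge\int V\rho_\g\geq0$ on $\cK_N$. A minimizer has positive density by Lemma \ref{struct}, so it cannot have zero energy. \qed

\section{Limiting Behavior of Minimizers as $a\nearrow a_N^*$}\label{S4}

In this section we prove Theorems \ref{T2} and \ref{T3}. With a view to Section \ref{S5}, we consider minimizers $\g_n=\sum_{i=1}^k\kappa_i\pr{u_i^n}$ of $I_{a_n}(N_n)$ in two settings:
\begin{enumerate}
\item[(i)] $N_n=N$ and $a_n\nearrow a_*$;
\item[(ii)] $N=1$, $1<N_n<2$, $N_n\to1$ and $a_n=a_{N_n}^*=a_1^*$.
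\end{enumerate}
In setting (ii) we take $k=2$, and $\kappa_2=N_n-1$ depends on $n$. In that setting Theorem \ref{T1} (3), applied with an element of $\cO_1\subset\cO_{N_n}$, gives
\begin{equation}\label{small}
I_{a_*}(N_n)\le I_{a_*}(N_n-1)\le e_1(N_n-1).
\end{equation}
In the next two lemmas we put $\delta_n=a_*-a_n$ and assume that
\[
\eps_n:=D(\g_n)^{-1/2}\to0 .
\]

\begin{Lemma}\label{core}
Along a subsequence, there are $1\le m\le k$ and points $x_n\to x_0$ such that $w_i^n=\eps_n^{3/2}u_i^n(\eps_n\cdot+x_n)$ satisfies
\[
w_i^n\to Q_i\ \text{ in }H^1\cap L^\infty,\quad|w_i^n|\le Ce^{-c|x|}\quad(i\le m),\qquad\kappa_j\|\nabla w_j^n\|_2^2\to0\quad(j>m).
\]
Here $\g=\sum_{i\le m}\kappa_i\pr{Q_i}\in\cO_N$ and $D(\g)=1$. The point $x_n$ can be taken to be the center of mass of $\g_n^c:=\sum_{i\le m}\kappa_i\pr{u_i^n}$. In setting (ii), $m=1$.
\end{Lemma}

\noindent{\bf Proof.}
Both $T(\g_n)-a_nD(\g_n)$ and $\int V\rho_{\g_n}$ are nonnegative, and their sum is bounded. Hence Lemma \ref{comp} applies to $v_i^n=\sqrt{\kappa_i}\,w_i^n$ and provides points $x_n$. The limit is nonzero, so $B_1(x_n)$ carries a mass bounded away from zero. Thus $(x_n)$ is bounded, and $V_n=\eps_n^2V(\eps_n\cdot+x_n)\to0$ locally uniformly.

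The rescaled eigenvalues $\nu_i^n=\eps_n^2\mu_i^n$ satisfy
\[
-\frac{5a_n}{3\kappa_1}\le\nu_1^n\le\dots\le\nu_k^n\le\eps_n^2e_k .
\]
The first bound follows by testing the equation with $w_1^n$, and the last from the min-max principle. We may assume that $\nu_i^n\to\nu_i$, and apply Lemma \ref{decay}. Since the limit is nonzero, $\nu_1<0$. In setting (i), let $m$ be the number of negative $\nu_i$. In setting (ii), $v_2=0$ because $\kappa_2\to0$, and we take $m=1$.

By the exponential bound, the center of mass of the rescaled core converges. We can therefore move $x_n$ to the center of mass of $\g_n^c$, which only translates $\g$. \qed

\begin{Lemma}\label{lower}
In Lemma \ref{core}, suppose that $m<k$ and that $\g$ is saturated. Put $\sigma_n=\g_n-\g_n^c$ and $\theta_n=\Tr\sigma_n=N_n-m$. Along a subsequence, $u_j^n\rightharpoonup u_j$ in $\cH$ for $j>m$, where $u_j$ is continuous, and
\begin{align}
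I_{a_n}(N_n)&\ge\int V\rho_{\g_n^c}+E_{a_*}(\sigma_n)-C\theta_n\eps_n,\label{low1}\\
I_{a_n}(N_n)&\ge I_{a_*}(\theta_n)+(1+o(1))\frac{\delta_n}{\eps_n^2}+4\pi s(\g)\,\eps_n\sum_{j>m}\kappa_ju_j(x_0)^2+o(\theta_n\eps_n).\label{low2}
\end{align}
\end{Lemma}

\noindent{\bf Proof.}
Let $W_n=\frac53a_n\rho_{\g_n^c}^{2/3}$ and $\widehat W_n=\eps_n^2W_n(\eps_n\cdot+x_n)$. By Lemma \ref{core}, $\widehat W_n\le Ce^{-c|x|}$ and $\widehat W_n\to W_\g$ in $L^1\cap L^\infty$. Let $\Omega_n$ be the ball with center $x_n$ and radius $\eps_n^{1/2}$. Outside $\Omega_n$, the function $W_n$ is uniformly smaller than any power of $\eps_n$. We proceed in three steps.

\smallskip
\textit{Step 1. The cloud is bounded in $\cH$.} Integrating $(x+t)^{2/3}\le x^{2/3}+t^{2/3}$ in $t$ gives
\begin{equation}\label{elem}
(x+y)^{5/3}\le x^{5/3}+\tfrac53x^{2/3}y+y^{5/3},\qquad x,y\ge0.
\end{equation}
Since $F(\g_n^c)\ge0$ and $a_n\le a_*$, it follows that
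\begin{equation}\label{split}
I_{a_n}(N_n)\ge\delta_nD(\g_n^c)+\int V\rho_{\g_n^c}+E_{a_*}(\sigma_n)-\int W_n\rho_{\sigma_n}.
\end{equation}
For large $n$ we have $\theta_n\le N/2$, so Lemma \ref{coer} applies to the rescaled operators $\sum_{j>m}\kappa_j\pr{w_j^n}$. Scaling back, we obtain
\[
c\,T(\sigma_n)+\int V\rho_{\sigma_n}\le I_{a_n}(N_n)\le C\theta_n ,
\]
where \eqref{small} is used in setting (ii). In both settings $\kappa_j\ge c\theta_n$ for $j>m$. Hence $u_j^n$ is bounded in $\cH$, and we may assume that $u_j^n\rightharpoonup u_j$. As $\rho_{\g_n}^{2/3}$ is bounded in $L^{3/2}$, the eigenvalues $\mu_j^n$ with $j>m$ are bounded too.

\smallskip
\textit{Step 2. The cloud near the core.} Fix $j>m$ and write
\begin{equation}\label{eqn}
-\Delta u_j^n=\mathbf 1_{\Omega_n}W_nu_j^n+R_n,\qquad R_n=\big(\mu_j^n-V+\tfrac53a_n\rho_{\g_n}^{2/3}-\mathbf 1_{\Omega_n}W_n\big)u_j^n .
\end{equation}
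We have $0\le\frac53a_n\rho_{\g_n}^{2/3}-W_n\le C\rho_{\sigma_n}^{2/3}$, and $\rho_{\sigma_n}^{2/3}u_j^n$ is bounded in $L^{18/7}$. Thus $R_n$ is bounded in $L^2_{loc}$. Set
\[
\zeta_n=G*(\mathbf 1_{\Omega_n}W_nu_j^n),\qquad h_n=u_j^n-\zeta_n .
\]
Then $\|\zeta_n\|_6\le C\|W_n\|_{3/2}\|u_j^n\|_6\le C$ and $-\Delta h_n=R_n$. So $h_n$ is bounded in $H^2_{loc}$, and we may assume that it converges locally uniformly to a continuous function $h$.

Let $K_ng=G*(\mathbf 1_{\{|x|<\eps_n^{-1/2}\}}\widehat W_ng)$. Then $K_n\to K$ in the operator norm of $L^\infty$. For each $n$, the function $\hat\zeta_n=\zeta_n(\eps_n\cdot+x_n)$ is bounded, and
\[
(1-K_n)\hat\zeta_n=K_n\big[h_n(\eps_n\cdot+x_n)\big]\to h(x_0)K1\quad\text{in }L^\infty .
\]
By Lemma \ref{scat} (2), $\hat\zeta_n\to h(x_0)(f_\g-1)$ uniformly on $\R^3$. In particular, $\sup_{\R^3\setminus\Omega_n}|\zeta_n|\to0$, and hence $h=u_j$. We have shown that
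\begin{equation}\label{near}
\sup_{x\in\Omega_n}\Big|u_j^n(x)-u_j(x_0)f_\g\Big(\frac{x-x_n}{\eps_n}\Big)\Big|\to0,\qquad\sup_{\partial\Omega_n}|u_j^n-u_j(x_0)|\to0 .
\end{equation}
This holds for all $j>m$, so $u_j^n$ and $R_n$ are uniformly bounded on $\Omega_n$. Since $\int W_n=O(\eps_n)$, we get $\int W_n\rho_{\sigma_n}\le C\theta_n\eps_n$. Now \eqref{low1} follows from \eqref{split}.

\smallskip
\textit{Step 3. Harmonic replacement.} Let $\tilde u_j^n\in\cH$ be harmonic in $\Omega_n$ and equal to $u_j^n$ outside. By \eqref{near} and the maximum principle, $\sup_{\Omega_n}|\tilde u_j^n-u_j(x_0)|\to0$. Using harmonicity and then \eqref{eqn}, we find
\[
\int\big(|\nabla u_j^n|^2-|\nabla\tilde u_j^n|^2\big)=\int_{\Omega_n}\nabla u_j^n\cdot\nabla(u_j^n-\tilde u_j^n)=\int_{\Omega_n}W_nu_j^n(u_j^n-\tilde u_j^n)+O(\eps_n^{3/2}).
\]
Together with \eqref{near}, this gives
\begin{equation}\label{repl}
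\begin{split}
\int\big(|\nabla u_j^n|^2-W_n|u_j^n|^2-|\nabla\tilde u_j^n|^2\big)&=-\int_{\Omega_n}W_nu_j^n\tilde u_j^n+O(\eps_n^{3/2})\\
&=4\pi s(\g)u_j(x_0)^2\eps_n+o(\eps_n).
\end{split}
\end{equation}
The replacement alters bounded functions on a set of volume $O(\eps_n^{3/2})$. It therefore changes $\int V\rho_{\sigma_n}$ and $D(\sigma_n)$ by $O(\theta_n\eps_n^{3/2})$, and the Gram matrix by $O(\eps_n^{3/2})$. The $\tilde u_j^n$ are bounded in $\cH$, so orthonormalization moves them by $O(\eps_n^{3/2})$ in $\cH$. With the weights $\kappa_j$, the resulting functions define an operator admissible for $I_{a_*}(\theta_n)$. By \eqref{repl},
\[
E_{a_*}(\sigma_n)-\int W_n\rho_{\sigma_n}\ge I_{a_*}(\theta_n)+4\pi s(\g)\eps_n\sum_{j>m}\kappa_ju_j(x_0)^2+o(\theta_n\eps_n).
\]
Insert this in \eqref{split} and use $\eps_n^2D(\g_n^c)\to1$ to obtain \eqref{low2}. \qed

\begin{Lemma}\label{triple}
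In setting (i), suppose that $m<k$ in Lemma \ref{core}. Then $N/2<m<N$, $x_0\in Z$, and $I_{a_*}(N)=I_{a_*}(N-m)>0$. Moreover, along a subsequence $u_j^n\to u_j$ in $\cH$ for $j>m$, and $\sigma=\sum_{j>m}\kappa_j\pr{u_j}$ minimizes $I_{a_*}(N-m)$.
\end{Lemma}

\noindent{\bf Proof.}
Here $\Tr\g=m<N$. Hence $m>N/2$ and $\g$ is saturated, by Lemmas \ref{struct} and \ref{nores}. The weak limits $u_j$ of Lemma \ref{lower} are orthonormal, and $D(\sigma_n)\to D(\sigma)$. By \eqref{low1} and Theorem \ref{T1} (3),
\[
I_{a_*}(N)\ge mV(x_0)+\limsup_{n\to\infty}E_{a_*}(\sigma_n)\ge mV(x_0)+E_{a_*}(\sigma)\ge I_{a_*}(N-m)\ge I_{a_*}(N).
\]
Equality holds throughout. In particular the $\cH$-norms converge, so the convergence is strong. Positivity follows from \eqref{cloud}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Suppose that $D(\g_n)$ is bounded along a subsequence. Then the $u_i^n$ are bounded in $\cH$. Since $I_{a_n}(N)\to I_{a_*}(N)$, their weak limits give a minimizer of $I_{a_*}(N)$, and the convergence is strong. In cases (A) and (B) we therefore have $\eps_n\to0$. As $(a_n)$ is arbitrary, it suffices to prove each energy expansion along a subsequence.

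\smallskip
(1). Take $\eps=t\delta^{1/4}$ in Lemma \ref{upper} (1), and optimize over $t$, $\g$ and $x_0$. This gives $\limsup\delta^{-1/2}I_a(N)\le\Lambda_N$.

Now let $\g$, $m$, $x_n$, $x_0$ be as in Lemma \ref{core}. Since $I_{a_*}(N)=0$, Lemma \ref{triple} forces $m=k$. So $\g$ is full and $x_n$ is the center of mass of $\g_n$. From $\int V\rho_{\g_n}\le I_{a_n}(N)\to0$ we get $x_0\in Z$.

Expand $V$ to second order about $x_n$ on a small ball of fixed radius, and use $V\ge0$ outside it. The linear term has integral zero over $\R^3$, and the moments of $\rho_{\g_n}$ outside the ball are exponentially small. With $M=M(\g,x_0)$ and $t_n=\eps_n\delta_n^{-1/4}$, we obtain
\begin{equation}\label{A}
\delta_n^{-1/2}I_{a_n}(N)\ge t_n^{-2}+(M+o(1))t_n^2+N\delta_n^{-1/2}V(x_n).
\end{equation}
If $M=0$, then $\Lambda_N=0$, and the expansion follows from $I_a(N)\ge0$. Since $\Sigma_\g$ is positive definite and $\nabla^2V(x_0)\ge0$, this happens only when $\nabla^2V(x_0)=0$.

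Let $M>0$. As $D(\g)=1$, we have $\Lambda_N\le2\sqrt M$. Comparing \eqref{A} with the upper bound shows that
\[
\delta_n^{-1/2}I_{a_n}(N)\to2\sqrt M=\Lambda_N,\qquad t_n\to t:=M^{-1/4},\qquad V(x_n)=o(\delta_n^{1/2}).
\]
Changing the scale from $\eps_n$ to $\delta_n^{1/4}$ replaces $Q_i$ by $t^{-3/2}Q_i(\cdot/t)$. The new values of $D$ and $M$ are $t^{-2}$ and $t^2M$, and both equal $\Lambda_N/2$.

\smallskip
(2). No optimizer is full, so $m<k$ in Lemma \ref{core}. Lemma \ref{triple} gives $I_{a_*}(N)>0$, the stated convergences, and a triple $(\g,\sigma,x_0)\in\cT_N$.

Apply Lemma \ref{upper} (2) to an arbitrary triple in $\cT_N$. With $\delta=0$, it shows that the scattering length is nonnegative, because the density of the cloud is positive. With $\eps=t\delta^{1/3}$, and the identity
\[
\inf_{t>0}(Dt^{-2}+bt)=3D^{1/3}(b/2)^{2/3},\qquad b\ge0,
\]
it gives $\limsup\delta^{-1/3}\big(I_a(N)-I_{a_*}(N)\big)\le\Theta_N$.

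For the limiting triple, put $b=4\pi s(\g)\rho_\sigma(x_0)$ and $t_n=\eps_n\delta_n^{-1/3}$. If $b=0$, this triple attains $\Theta_N=0$, and the expansion follows from $I_a(N)\ge I_{a_*}(N)$. If $b>0$, then \eqref{low2} gives
\[
\delta_n^{-1/3}\big(I_{a_n}(N)-I_{a_*}(N)\big)\ge(1+o(1))(t_n^{-2}+bt_n)\ge3(b/2)^{2/3}+o(1)\ge\Theta_N+o(1).
\]
Hence the expansion holds, the triple attains $\Theta_N>0$, and $t_n\to t:=(2/b)^{1/3}$. Replacing $Q_i$ by $t^{-3/2}Q_i(\cdot/t)$ multiplies $D$ by $t^{-2}$ and $s$ by $t$. Since $t^{-2}=bt/2=\Theta_N/3$, the last assertion follows.

\smallskip
(3). For every minimizer $\g_*$ of $I_{a_*}(N)$,
\[
I_{a_*}(N)+\delta_nD(\g_n)\le I_{a_n}(N)\le I_{a_*}(N)+\delta_nD(\g_*).
\]
Thus $D(\g_n)\le D_N$. By the first paragraph of the proof, a subsequence converges in $\cH$ to a minimizer of $I_{a_*}(N)$. Hence $D(\g_n)\to D_N$, and the expansion follows. \qed

\medskip
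\noindent{\bf Proof of Theorem \ref{T3}.}
Let $\mathbf e_r,\mathbf e_\tau,\mathbf e_z$ be the radial, tangential and vertical unit vectors at $x_0\in Z$. Then
\[
\tfrac12\nabla^2V(x_0)=\omega_1\mathbf e_r\otimes\mathbf e_r+\omega_2\mathbf e_z\otimes\mathbf e_z\neq0 .
\]
Let $\mathbf e_+\in\{\mathbf e_r,\mathbf e_z\}$ correspond to $\omega_+$. We have
\[
M(\g,x_0)=\omega_-\big(\operatorname{tr}\Sigma_\g-\mathbf e_\tau\cdot\Sigma_\g\mathbf e_\tau\big)+(\omega_+-\omega_-)\,\mathbf e_+\cdot\Sigma_\g\mathbf e_+\ge\omega_+\lambda_1(\g)+\omega_-\lambda_2(\g).
\]
Equality holds exactly for the orientations stated in the theorem, and every full optimizer can be rotated into such a position. The formula for the energy and the assertions on $\Sigma_\g$ now follow from Theorem \ref{T2} (1).

Translations of $\g_n$ change neither $T$ nor $D$. The potential $V$ is locally Lipschitz, smooth off the vertical axis, and satisfies $|\nabla V|\le C(1+|x|)$. Minimality therefore gives $\int\rho_{\g_n}\nabla V=0$, that is,
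\[
z_n=0,\qquad Np_n=A\int\frac p{|p|}\,\rho_{\g_n}\,dx .
\]
Taking the scalar product with $p_n/|p_n|$, we find
\[
N(A-|p_n|)=\frac A2\int\Big|\frac p{|p|}-\frac{p_n}{|p_n|}\Big|^2\rho_{\g_n}\,dx .
\]
Substitute $x=x_n+\delta_n^{1/4}y$. The quantity $\delta_n^{-1/4}\big|\frac p{|p|}-\frac{p_n}{|p_n|}\big|$ is at most $C|y|$ and tends to $|y\cdot\mathbf e_\tau|/A$. By the exponential bound of Lemma \ref{core} and dominated convergence,
\[
\delta_n^{-1/2}N(A-|p_n|)\to\frac{\mathbf e_\tau\cdot\Sigma_\g\mathbf e_\tau}{2A}=\frac{\lambda_3(\g)}{2A}.
\]
This completes the proof. \qed

\section{Particle Numbers between One and Two}\label{S5}

The aim of this section is to prove Theorem \ref{T4}. The optimizers of $a_1^*$ are full, so Lemma \ref{nores} does not apply to them. Their saturation is the gap property of the linearized operator $L_-$ of the mass-critical NLS equation. For the cubic equation in $\R^3$, the gap property was checked numerically in \cite{DS} and proved in \cite{CHS,LY}. For our exponent we give a short proof. It uses an inequality of Glaser, Martin, Grosse and Thirring \cite{GMGT} and a Darboux transformation, a classical tool for linearized NLS operators (cf. \cite{CGNT}).

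\begin{Lemma}\label{one}
Every $\g\in\cO_1$ is saturated, and $s(\g)>0$.
\end{Lemma}

\noindent{\bf Proof.}
By Lemma \ref{struct} and \cite{GNN}, after a translation and a dilation we have $W:=W_\g=Q^{4/3}$, where $Q>0$ is radial, strictly decreasing, and solves $-\Delta Q+Q=Q^{7/3}$. A Gaussian trial function gives $a_1^*\le\frac{3\pi}2(\frac53)^{3/2}$. Hence
\[
\|W\|_{3/2}=\tfrac53a_1^*<17 .
\]

\textit{Step 1. Nonradial functions.} For integers $l\ge0$ and functions $g$ with $g(0)=0$, the inequality of \cite{GMGT} reads
\begin{equation}\label{GMGT}
\int_0^\infty Wg^2\,dr\le\frac{\|W\|_{3/2}}{(2l+1)^{4/3}S}\int_0^\infty\Big(g'^2+\frac{l(l+1)}{r^2}g^2\Big)dr .
\end{equation}
We recall its proof. Write $g=r^{1/2}h(\log r)$. By H\"older's inequality, the left side is at most $(4\pi)^{-2/3}\|W\|_{3/2}\|h\|_6^2$. The integral on the right equals $\int_\R\big(h'^2+(l+\frac12)^2h^2\big)$. For $l=0$ it is at least $(4\pi)^{-2/3}S\|h\|_6^2$, by Sobolev's inequality. Rescaling $h$ gives the factor $(2l+1)^{4/3}$.

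Since $3^{4/3}S>20$, the form $q_\g$ is positive definite on the functions in $\dot H^1$ whose spherical means vanish. So all negative eigenfunctions of $H_\g$, and all solutions of $H_\g\phi=0$ in $\dot H^1$, are radial.

\smallskip
\textit{Step 2. Radial functions.} Put $v=rQ$ and $b=v'/v$. Then $v''=(1-W)v$, and $b\to-1$ at infinity. As $W=r^{-4/3}v^{4/3}$, we have
\[
\big(v'^2-v^2+\tfrac35Wv^2\big)'=-\tfrac45r^{-7/3}v^{10/3}<0 .
\]
The expression in parentheses vanishes at infinity, so it is positive. This means that
\begin{equation}\label{U}
U:=W+2b^2-2>-\tfrac15W .
\end{equation}
Let $y$ solve $y''+Wy=0$ with $y(0)=0$ and $y'(0)=-1$. Since $W$ decays exponentially, $y=\alpha r+\beta+o(1)$ and $y'\to\alpha$ at infinity. For $\psi=y'-by$, direct differentiation gives
\[
(v\psi)'=-vy,\qquad\psi'=-y-b\psi,\qquad\psi''=U\psi .
\]
Near $0$ we have $\psi\sim r^2/3$ and $\psi'=O(r)$. Apply \eqref{GMGT} with $l=0$ to $\psi$, extended as a constant beyond $r$. Using \eqref{U} and $S>5$, we get
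\[
\psi(r)\psi'(r)=\int_0^r\big(\psi'^2+U\psi^2\big)\ge\Big(1-\frac{17}{25}\Big)\int_0^r\psi'^2 .
\]
Hence $\psi$ is positive and unbounded on $(0,\infty)$. Therefore $\alpha\ne0$. A radial solution of $H_\g\phi=0$ in $\dot H^1$ is a multiple of $y/r$ that tends to $0$, so it vanishes.

At every positive zero of $y$ we have $y'=\psi>0$, so there is at most one such zero. As $v\psi\to0$ at infinity, $\int_0^\infty vy=0$. Thus $y$ has exactly one positive zero $r_0$, and $\alpha>0$. By Sturm's oscillation theorem, $H_\g$ has exactly one negative eigenvalue. Hence $\g$ is saturated.

\smallskip
\textit{Step 3. The sign of $s(\g)$.} The function $f_\g=y/(\alpha r)$ is negative for $r<r_0$ and positive for $r>r_0$. Since $\int Qf_\g=0$ and $Q$ is strictly decreasing,
\[
4\pi s(\g)=-\int Q^{4/3}f_\g=\int\big(Q(r_0)^{1/3}-Q^{1/3}\big)Qf_\g>0 .
\]
This proves the lemma. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T4}.}
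For $N'\le N$, multiplication by $N'/N$ maps $\cK_N$ into $\cK_{N'}$. This gives $(N'/N)^{2/3}a_{N'}^*\le a_N^*\le a_{N'}^*$, so $a_N^*$ is continuous in $N$. By \eqref{double},
\[
N_c:=\max\{N\ge1:a_N^*=a_1^*\}\in[1,2).
\]
In the rest of the proof, $a_*=a_1^*$.

\smallskip
(1). Take $N_n\in(N_c,2)$ with $N_n\to N_c$, and $\g_n\in\cO_{N_n}$ with $D(\g_n)=1$. Put $a_n=a_{N_n}^*<a_*$. Then $\Tr\g_n\neq1$, so by Lemma \ref{struct},
\[
\g_n=\pr{w_1^n}+\sigma_n,\qquad\sigma_n=(N_n-1)\pr{w_2^n},
\]
with eigenvalues $-\frac53a_n\le\nu_1^n\le\nu_2^n<0$. Apply Lemmas \ref{comp} and \ref{decay} with $N=N_c$ and $V_n=0$. We obtain a limit $\g\in\cO_{N_c}$. Since $\g\neq0$, we have $\nu_1<0$, and $w_1^n$ converges in $H^1\cap L^\infty$ with a uniform exponential bound.

Suppose that $\Tr\g=1$. Then $\g\in\cO_1$ and $T(\sigma_n)\to0$. Also $\sigma_n\in\cK_{N_c/2}$ for large $n$, because $N_c<2$. By \eqref{elem} and Lemmas \ref{one} and \ref{coer},
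\[
0=T(\g_n)-a_nD(\g_n)\ge T(\sigma_n)-\tfrac53a_n\int|w_1^n|^{4/3}\rho_{\sigma_n}-a_*D(\sigma_n)\ge c\,T(\sigma_n)>0,
\]
a contradiction. Hence $\Tr\g\ne1$, and Lemma \ref{struct} gives $\Tr\g=N_c>1$. Thus $\cO_{N_c}$ contains a full optimizer. It also contains $\cO_1$, whose elements are not full for $N_c$.

For $1<N<N_c$, every element of $\cO_N$ belongs to $\cO_{N_c}$ and has trace less than $N_c$. Its trace is therefore $1$. So $\cO_N=\cO_1$, and case (A) does not hold for these $N$.

\smallskip
(2). Suppose that $I_{a_*}(1+\theta_n)$ has a minimizer $\g_n=\pr{u_1^n}+\theta_n\pr{u_2^n}$ for some sequence $\theta_n\searrow0$. This is setting (ii) of Section \ref{S4}.

If $D(\g_n)$ is bounded along a subsequence, then so is $T(\g_n)+\int V\rho_{\g_n}$. By \eqref{Sob}, $\theta_n|u_2^n|^2\to0$ in $L^{5/3}$. By \eqref{small}, a weak limit of $u_1^n$ in $\cH$ then attains $I_{a_*}(1)=0$, contrary to Theorem \ref{T1} (3). Hence $\eps_n\to0$, and Lemma \ref{one} allows us to use Lemma \ref{lower}.

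Dividing \eqref{low1} and \eqref{small} by $\theta_n$, we find
\[
\int\big(|\nabla u_2^n|^2+V|u_2^n|^2\big)\le e_1+o(1).
\]
So $u_2$ is a normalized first eigenfunction of $-\Delta+V$, and $u_2(x_0)\ne0$. Since $s(\g)>0$, \eqref{low2} gives, for large $n$,
\[
I_{a_*}(1+\theta_n)\ge I_{a_*}(\theta_n)+\theta_n\eps_n\big(4\pi s(\g)u_2(x_0)^2+o(1)\big)>I_{a_*}(\theta_n).
\]
This contradicts \eqref{small}. Thus case (B) holds for all $N>1$ close to $1$. By Theorem \ref{T2} (2), $\Theta_N$ is attained at a triple with $\g\in\cO_1$, so $\Theta_N>0$ by Lemma \ref{one}.

\smallskip
(3). Multiplying trial states of trace $N_c$ by $N/N_c$ shows that
\[
\limsup_{N\nearrow N_c}I_{a_*}(N)\le I_{a_*}(N_c)=0 .
\]
On the other hand, \eqref{cloud} with $N=N_c$ shows that $I_{a_*}(N-1)$ stays bounded away from zero as $N\nearrow N_c$. Case (B) would require $I_{a_*}(N)=I_{a_*}(N-1)$, and case (A) has been excluded. Hence case (C) holds for all $N<N_c$ close to $N_c$. \qed

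\end{document}
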